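\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\pa}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ls}{{\mathcal L^s}}
\newcommand{\one}{\mathbf 1}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\it #1.} }{\hfill$\square$\par\medskip}

\title{Uniqueness in weighted Lebesgue spaces and heat kernel bounds\\
for nonlocal equations without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

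\begin{document}
\maketitle

\begin{abstract}
We consider nonlocal operators whose symmetric measurable kernel satisfies an upper bound and no lower bound of any kind. If the kernel is dominated by that of $(-\Delta)^s$, we prove that the heat kernel exists off the diagonal and is at most $Ct|x-y|^{-N-2s}$ for $t\le|x-y|^{2s}$, and we establish uniqueness for parabolic and elliptic equations with a variable density. For $N\ge2$ and a general radial majorant $J$, such results hold for all kernels below $J$ if and only if $|z|^2\log(1/|z|)J(|z|)$ is integrable near the origin.
\end{abstract}

\section{Introduction}
This paper deals with the nonlocal Cauchy problem
\begin{equation}\label{cp}
\left\{
\begin{array}{ll}
\rho\,\pa_tu+Lu=0&\textrm{in }\RN\times(0,T]=:S_T,\\[2mm]
u=0&\textrm{in }\RN\times\{0\},
\end{array}\right.
\end{equation}
where $\rho=\rho(x)$ is a positive density and
\[Lu(x):=\textrm{P.V.}\int_{\RN}[u(x)-u(y)]K(x,y)\,dy .\]
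The kernel is measurable and symmetric, and it is subject to an {\it upper bound only}. The model case is
\begin{equation}\label{model}
0\le K(x,y)=K(y,x)\le\frac{\Lambda}{|x-y|^{N+2s}},\qquad s\in(0,1).
\end{equation}
Thus $K$ may vanish on an arbitrary symmetric set. Our starting point is the work of Punzo and Valdinoci \cite{PV} on the case $L=(-\Delta)^s$. We first describe the background.

\smallskip

\noindent{\bf (a) Known results in the local case.}
Solutions of the heat equation are determined by their initial data under a growth condition \cite{Ti}, \cite{Ta} or under a sign condition \cite{W}. Aronson and Besala \cite{AB} proved uniqueness in weighted $L^1$ spaces for second order operators with a positive {\it semidefinite} matrix of coefficients. Their argument uses a supersolution of the adjoint equation, and needs derivatives of the coefficients. When the coefficients are merely measurable, uniform ellipticity takes the place of smoothness, and it yields Aronson's Gaussian bounds \cite{A}. Without ellipticity one has off-diagonal bounds in integral form, of Davies--Gaffney type (see \cite{LSZ} and the references there).

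\smallskip

\noindent{\bf (b) Known results in the nonlocal case.}
The heat kernel of $(-\Delta)^s$ satisfies (see \cite{BG})
\begin{equation}\label{bg}
p_t(x,y)\le C\min\Big\{t^{-\frac N{2s}},\ \frac t{|x-y|^{N+2s}}\Big\},
\end{equation}
together with the reverse inequality. The principle put forward in \cite{PV} is that the second term in \eqref{bg} should determine the uniqueness class. There the method of \cite{AB} is carried over to $(-\Delta)^s$. In particular, if $\rho\ge\kappa(1+|x|)^{-\alpha}$ with $0\le\alpha<2s$, uniqueness for \eqref{cp} is obtained in $L^p$ with the weight $(1+|x|)^{-(N+2s-\alpha)}$. For $\rho\equiv1$, uniqueness and representation theorems are proved in \cite{BPSV}, \cite{BSV} for $(-\Delta)^s$, and in \cite{GQSV} for a class of L\'evy operators. Weighted $L^1$ estimates for nonnegative solutions with measurable {\it coercive} kernels are due to Liao and Weidner \cite{LW}.

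The bound \eqref{bg} has been extended to measurable kernels under weaker and weaker forms of ellipticity. Besides \eqref{model}, one assumes a pointwise lower bound \cite{CK}, a Nash inequality \cite{BGK}, \cite{CKKW}, a Faber--Krahn inequality \cite{CKW}, \cite{GHH2}, or coercivity in $H^s$ \cite{KW1}. Hypotheses of this kind also underlie the local boundedness estimates in \cite{GHH1}, \cite{KW2}. Some such hypothesis is necessary for the first term in \eqref{bg}, as $K\equiv0$ shows. In the works just quoted it is used to prove the second one as well.

\smallskip

\noindent{\bf (c) Outline of the results.}
We show that the second term in \eqref{bg}, and the uniqueness theory attached to it, need neither ellipticity nor regularity. Under \eqref{model} alone, the semigroup $e^{-tL}$ has a density off the diagonal, and
\begin{equation}\label{hk0}
p_t(x,y)\le C(N,s,\Lambda)\,\frac t{|x-y|^{N+2s}}\qquad\textrm{for }t\le|x-y|^{2s}.
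\end{equation}
This is precisely the region where the second term in \eqref{bg} is the smaller one. Conversely, \eqref{hk0} implies \eqref{model} (Theorem \ref{thk} and Corollary \ref{cequiv}). We deduce \eqref{hk0} from a local $L^1$--$L^\infty$ estimate for subsolutions (Theorem \ref{tloc}).

The same estimate gives uniqueness for \eqref{cp} whenever $\alpha\le2s$ (Theorem \ref{tuniq}). For $\alpha<2s$ we need only the integrability against $(1+|x|)^{-N-2s}$ which is part of the definition of solution. We obtain a parallel result (Theorem \ref{tell}) for the equation
\begin{equation}\label{ell}
Lu+\rho\,c\,u=0\quad\textrm{in }\RN .
\end{equation}

These facts depend on the order of $L$ being less than two, and we find exactly how close to two it may be. Replace the right-hand side of \eqref{model} by a nonincreasing function $J(|x-y|)$. The operator makes sense as soon as $|z|^2J(|z|)$ is integrable near the origin. Our results hold if
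\begin{equation}\label{lm0}
\int_{|z|<1}|z|^2\log\frac1{|z|}\,J(|z|)\,dz<\infty .
\end{equation}
For $N\ge2$ this condition is also {\it necessary}. Whenever it fails, there is a kernel $K\le J$ for which the heat kernel bound is false and \eqref{cp}, with $\rho\equiv1$, has a nontrivial, nonnegative, integrable solution (Theorem \ref{tsharp}).

The barrier method of \cite{AB}, \cite{PV} is not available here, since for $s\ge1/2$ the function $L\phi$ need not exist even for smooth $\phi$. We use De Giorgi's iteration, in the nonlocal form of \cite{CCV}, \cite{DKP}, but with no Sobolev inequality: in fact we discard the energy term altogether. The error made by a cut-off function is split at a length $\delta$, which is halved at each step. Jumps longer than $\delta$ produce the {\it square} of an $L^1$ norm, hence a superlinear term. Jumps shorter than $\delta$ are paid for by letting the cut-off function shrink in time. The resulting losses of radius are summable exactly under \eqref{lm0}.

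Trading time for space in summable steps recalls the uniqueness proofs of T\"acklind \cite{Ta} and Grigor'yan \cite{G}. The absorption of tails by time dependent truncation levels is borrowed from \cite{KW2}, \cite{Li}. The counterexample is modelled on the manifolds with a very thin end of \cite{Az}, \cite{LS}, and it uses the classical construction of flows by averaging over paths (see \cite{LP}).

\medskip

Section \ref{mfr} contains the assumptions, the notion of solution and the statements. The parabolic results are proved in Section \ref{pp}, the elliptic one in Section \ref{pe}, and the necessity of \eqref{lm0} in Section \ref{ps}.

\section{Mathematical framework and results}\label{mfr}
Fix $s\in(0,1)$. We write $B_R(x_0)$ for open balls, $B_R:=B_R(0)$, and
\[\psi_\beta(x):=(1+|x|)^{-\beta},\qquad \|u\|_{\Ls}:=\int_{\RN}|u|\,\psi_{N+2s}\,dx .\]
The space $\Ls$ consists of the measurable functions with $\|u\|_\Ls<\infty$. By $L^p_{\psi_\beta}$ we mean the Lebesgue space with weight $\psi_\beta$, on $\RN$ or on $S_T$. Inequalities between functions of $x$ are meant almost everywhere. We shall use the following assumptions:
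\[
\left\{\begin{array}{l}
(i)\ \ \rho>0,\ \textrm{ and }\ \rho,\,1/\rho\in L^\infty_{loc}(\RN);\\[1mm]
(ii)\ \rho(x)\ge\kappa(1+|x|)^{-\alpha}\ \textrm{ for some }\kappa>0,\ \alpha\in[0,2s];
\end{array}\right.\leqno(H_0)
\]
\[
\left\{\begin{array}{l}
(i)\ \ J:(0,\infty)\to[0,\infty)\textrm{ is nonincreasing},\ \ \int_{B_1}|z|^2J(|z|)\,dz<\infty,\\[1mm]
\qquad\textrm{and }J(r)\le\Lambda r^{-N-2s}\textrm{ for all }r\ge1,\textrm{ for some }\Lambda>0;\\[1mm]
(ii)\ K\textrm{ is measurable, and }\ 0\le K(x,y)=K(y,x)\le J(|x-y|);
\end{array}\right.\leqno(H_1)
\]
\[
\int_{B_1}|z|^2\log\frac1{|z|}\,J(|z|)\,dz<\infty .\leqno(H_2)
\]
In the model case \eqref{model} both $(H_1)$ and $(H_2)$ hold. If $J(r)=r^{-N-2}\log^{-q}(1/r)$ for small $r$, then $(H_1)$ requires $q>1$, whereas $(H_2)$ requires $q>2$.

Set
\[\cE(u,v):=\frac12\iint[u(x)-u(y)][v(x)-v(y)]K(x,y)\,dx\,dy .\]
Let $\cF$ be either the space $\{u\in L^2(\RN):\cE(u,u)<\infty\}$, with norm $(\|u\|_2^2+\cE(u,u))^{1/2}$, or the closure of $C_c^\infty(\RN)$ in it. All our results hold for both choices.

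We recall some standard facts (see \cite[Chapter 1]{FOT}). The pair $(\cE,\cF)$ is a Dirichlet form, so normal contractions operate on $\cF$, and $\cF\cap L^\infty$ is an algebra. The associated semigroup $P_t=e^{-tL}$ is symmetric, preserves positivity, and is a contraction in every $L^q(\RN)$, $1\le q\le\infty$. Moreover, by $(H_1)$, $\cF$ contains the compactly supported Lipschitz functions, and multiplication by a bounded Lipschitz function is a bounded operator on $\cF$.

For an open set $\Omega$, let $\cF_c(\Omega)$ consist of the elements of $\cF$ with compact support in $\Omega$. Let $\cF_{loc}(\Omega)$ consist of the $u\in\Ls$ such that $\zeta u\in\cF$ for all $\zeta\in C^\infty_c(\Omega)$. If $u\in\cF_{loc}(\Omega)$ and $\varphi\in\cF_c(\Omega)$, then the integral $\cE(u,\varphi)$ converges absolutely. To see this, write $u=\zeta u+(1-\zeta)u$ with $\zeta=1$ near the support of $\varphi$.

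\begin{definition}\label{dpar}
A function $u$ is a {\em subsolution} to
\begin{equation}\label{eq}
\rho\,\pa_tu+Lu=0
\end{equation}
in $\Omega\times(0,T]$ if
\begin{itemize}
\item[(i)] $u\in L^1((0,T);\Ls)$, and $\zeta u\in C([0,T];L^2(\RN))\cap L^2((0,T);\cF)$ for all $\zeta\in C_c^\infty(\Omega)$;
\item[(ii)] for all $0\le t_1<t_2\le T$ and all nonnegative $\varphi\in\cF_c(\Omega)$,
\[\int\rho\,[u(t_2)-u(t_1)]\,\varphi\,dx+\int_{t_1}^{t_2}\cE(u(t),\varphi)\,dt\le0 .\]
\end{itemize}
It is a {\em solution} if both $u$ and $-u$ are subsolutions. It solves problem \eqref{cp} if in addition $\Omega=\RN$ and $u(0)=0$.
\end{definition}

\begin{definition}
Let $c\in L^\infty_{loc}(\RN)$. A {\em solution} to \eqref{ell} is a function $u\in\cF_{loc}(\RN)$ such that $\cE(u,\varphi)+\int\rho\,c\,u\,\varphi\,dx=0$ for all $\varphi\in\cF_c(\RN)$.
\end{definition}

The condition $u\in L^1((0,T);\Ls)$ is also part of the definition of solution in \cite{PV}. If $\rho\equiv1$ and $f\in L^2(\RN)$, then $P_tf$ is a solution to \eqref{eq} in $S_T$.

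\subsection{Parabolic equations: results}
All our positive results rest on the following estimate.

\begin{theorem}\label{tloc}
Assume $(H_0)$-$(i)$, $(H_1)$, $(H_2)$. Let $\tau>0$ and $R_0\in(0,1]$. There is a constant $C$, depending only on $N,s,J,\tau,R_0$, with the following property. Suppose that
\[R\ge R_0,\qquad\rho\ge m>0\ \textrm{ in }B_{2R}(x_0),\qquad T\le\tau\,m\,R^{2s}.\]
If $u$ is a subsolution to \eqref{eq} in $B_{2R}(x_0)\times(0,T]$ and $u(0)\le0$ in $B_{2R}(x_0)$, then for every $t\in(0,T]$
\begin{equation}\label{loc}
u(\cdot,t)\le\frac Cm\int_0^t\!\!\int_{\RN}\frac{u_+(y,t')}{(R+|y-x_0|)^{N+2s}}\,dy\,dt'\qquad\textrm{in }B_R(x_0).
\end{equation}
In the model case \eqref{model} this holds for all $R>0$, with $C=C(N,s,\Lambda,\tau)$.
\end{theorem}

We say that $P_t$ has a {\it density off the diagonal} if there is a measurable $p_t\ge0$ such that
\[\int g\,P_tf\,dx=\iint p_t(x,y)\,g(x)f(y)\,dx\,dy\]
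for all $f,g\in L^2(\RN)$ with disjoint compact supports.

\begin{theorem}\label{thk}
Assume $(H_1)$, $(H_2)$. Then $P_t$ has a density off the diagonal for every $t>0$. For $\tau>0$ and $R_0\in(0,1]$ there is $C=C(N,s,J,\tau,R_0)$ such that
\begin{equation}\label{hk}
p_t(x,y)\le\frac{C\,t}{|x-y|^{N+2s}}\qquad\textrm{if }\ |x-y|\ge R_0,\ \ t\le\tau|x-y|^{2s}.
\end{equation}
In the model case \eqref{model} the condition $|x-y|\ge R_0$ can be dropped, and $C=C(N,s,\Lambda,\tau)$.
\end{theorem}

\begin{corollary}\label{cequiv}
Assume $(H_1)$. Then $|x-y|^{N+2s}K(x,y)$ is essentially bounded if and only if, for some $C>0$, each $P_t$ has a density off the diagonal with $p_t(x,y)\le Ct|x-y|^{-N-2s}$ for $t\le|x-y|^{2s}$.
\end{corollary}

We turn to uniqueness.

\begin{theorem}\label{tuniq}
Assume $(H_0)$, $(H_1)$, $(H_2)$. A solution $u$ to problem \eqref{cp} vanishes identically in each of the following cases:
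\begin{itemize}
\item[(i)] $\alpha<2s$;
\item[(ii)] $\alpha=2s$, and $u\in L^p_{\psi_\beta}(S_T)$ for some $p\in[1,\infty)$ and $\beta<N+2sp$.
\end{itemize}
\end{theorem}

These classes contain those in cases $(ii)$--$(iv)$ of \cite[Theorem 2.5]{PV}. They also contain the bounded functions, so the restriction $\alpha\le2s$ cannot be removed: for $L=(-\Delta)^s$, $N>2s$ and $\rho=(1+|x|^2)^{-\alpha/2}$ with $\alpha>2s$, bounded solutions are not unique (see \cite{PV2}).

\begin{corollary}\label{cwell}
Assume $(H_1)$, $(H_2)$, and let $\rho\equiv1$. For every $u_0\in L^2_{loc}(\RN)\cap\Ls$ there is exactly one solution to \eqref{eq} in $S_T$ with $u(0)=u_0$. It satisfies
\[u(t)=\lim_{n\to\infty}P_t(u_0\one_{B_n})\ \textrm{ in }\Ls,\qquad\|u(t)\|_\Ls\le C(N,s,J,T)\,\|u_0\|_\Ls .\]
\end{corollary}

\begin{remark}
{\rm The proofs of Theorems \ref{tloc} and \ref{tuniq} use the equation only through the energy inequality \eqref{energy}, and the kernel only through its symmetry and its upper bound at each fixed time. Hence they apply unchanged to time dependent kernels, for subsolutions that satisfy \eqref{energy}.}
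\end{remark}

\subsection{Elliptic equations: results}
\begin{theorem}\label{tell}
Assume $(H_0)$, $(H_1)$, $(H_2)$, and let $c\in L^\infty_{loc}(\RN)$, $c\ge c_0>0$. A solution $u$ to \eqref{ell} vanishes identically in each of the following cases:
\begin{itemize}
\item[(i)] $\alpha<2s$;
\item[(ii)] $\alpha=2s$, $u\in L^p_{\psi_\beta}(\RN)$ for some $p\in[1,\infty)$ and $\beta<N+2sp$, and $c_0\kappa$ exceeds a constant depending only on $N,s,J,p,\beta$.
\end{itemize}
\end{theorem}

In case $(i)$ no largeness of $c_0\kappa$ is required; compare \cite[Theorem 2.8]{PV}.

\subsection{Sharpness: results}
\begin{theorem}\label{tsharp}
Let $N\ge2$ and $\rho\equiv1$, and let $J$ satisfy $(H_1)$-$(i)$. Then $(H_2)$ is equivalent to each of the following statements, in which $K$ ranges over the kernels satisfying $(H_1)$-$(ii)$:
\begin{itemize}
\item[(a)] for every $K$ and $T$, the only solution to problem \eqref{cp} is $u\equiv0$;
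\item[(b)] for every $K$, the only solution to $Lu+u=0$ in $\RN$ is $u\equiv0$;
\item[(c)] for every $K$ there is $C$ such that the assertion of Theorem \ref{tloc} holds for $R=m=T=1$ and all $x_0\in\RN$;
\item[(d)] for every $K$ there is $C$ such that $P_t$ has a density off the diagonal, with $p_t(x,y)\le Ct|x-y|^{-N-2s}$ for $0<t\le1\le|x-y|$.
\end{itemize}
If $(H_2)$ fails, then a single kernel, vanishing for $|x-y|>3\sqrt N$, violates all four statements. For this kernel the nontrivial solutions in $(a)$ and $(b)$ can be taken nonnegative and in $L^1(S_T)$ and $L^1(\RN)$, respectively.
\end{theorem}

We make no claim about the necessity of $(H_2)$ when $N=1$.

\section{Parabolic equations: proofs}\label{pp}
\subsection{Preliminary results}\label{prel}
In this subsection only $(H_0)$-$(i)$ and $(H_1)$ are assumed. For a compactly supported Lipschitz function $\eta$ put
\[\cR_\eta(v,w):=\iint[\eta(x)-\eta(y)]^2\,v(x)\,w(y)\,K(x,y)\,dx\,dy .\]
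Let $D$ be a bounded open set containing the support of $\eta$. We use the Cauchy--Schwarz inequality on $D\times D$, and the bound $K(x,y)\le C\psi_{N+2s}(y)$ for $x\in\operatorname{supp}\eta$, $y\notin D$. This gives
\begin{equation}\label{rem}
|\cR_\eta(v,w)|\le C\big(\|v\|_{L^2(D)}\|w\|_{L^2(D)}+\|\eta v\|_2\|w\|_\Ls+\|\eta w\|_2\|v\|_\Ls\big),
\end{equation}
where $C$ depends on $J$, on $D$, on the Lipschitz constant of $\eta$ and on the distance from $\operatorname{supp}\eta$ to $\pa D$.

\begin{lemma}\label{len}
Let $u$ be a subsolution to \eqref{eq} in $\Omega\times(0,T]$. Let $\eta=\eta(x,t)\ge0$ be Lipschitz and vanish for $x$ outside a compact subset of $\Omega$. Let $k=k(t)\ge0$ be absolutely continuous, and set $v:=(u-k)_+$. If $\eta v=0$ at time $0$, then for every $t\in(0,T]$
\begin{equation}\label{energy}
\int\rho\,(\eta v)^2(t)\,dx+2\int_0^t\cE(\eta v,\eta v)\,dt'
\le\int_0^t\Big[\cR_\eta(v,v)+2\int\rho\,\big(\eta\,\pa_t\eta\,v^2-k'\eta^2v\big)\,dx\Big]dt' .
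\end{equation}
\end{lemma}

\begin{pf}
For $0\le t\le T-h$ let $u_h(t):=h^{-1}\int_t^{t+h}u\,dt'$ and $v_h:=(u_h-k)_+$. By Definition \ref{dpar},
\[\int\rho\,\pa_tu_h\,\varphi\,dx+\cE(u_h,\varphi)\le0\qquad\textrm{for all nonnegative }\varphi\in\cF_c(\Omega).\]
As $k\ge0$, the function $\varphi=\eta^2v_h$ is admissible. Denote by the indices $1,2$ the values at $x,y$, and omit the index $h$. Then
\[(u_1-u_2)(\eta_1^2v_1-\eta_2^2v_2)\ge(v_1-v_2)(\eta_1^2v_1-\eta_2^2v_2)=(\eta_1v_1-\eta_2v_2)^2-(\eta_1-\eta_2)^2v_1v_2 .\]
So $2\cE(u_h,\eta^2v_h)\ge2\cE(\eta v_h,\eta v_h)-\cR_\eta(v_h,v_h)$. Differentiating $\int\rho\,\eta^2v_h^2\,dx$ in time, we obtain \eqref{energy} for $v_h$.

For $t<T$ we have $v_h\to v$ in $C([0,t];L^2_{loc}(\Omega))$ and in $L^1((0,t);\Ls)$ as $h\to0$. We pass to the limit by \eqref{rem} and Fatou's lemma. The case $t=T$ follows by continuity.
\end{pf}

\begin{lemma}\label{lstab}
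Let $\rho\equiv1$.
\begin{itemize}
\item[(i)] Let $\zeta\in C_c^\infty(B_R)$. If $u$ solves \eqref{eq} in $S_T$ and $u(0)=0$ in $B_R$, then
\[\sup_{[0,T]}\|\zeta u\|_2^2+\int_0^T\cE(\zeta u,\zeta u)\,dt\le C\int_0^T\!\!\int_{B_R}u^2\,dx\,dt+C\Big(\int_0^T\|u\|_\Ls\,dt\Big)^2,\]
with $C$ independent of $u$ and $T$.
\item[(ii)] Let $u_n$ be solutions to \eqref{eq} in $S_T$ with $u_n(0)=u_0$ in $B_n$. Suppose that $u_n\to u$ in $L^1((0,T);\Ls)$ and in $L^2(B_R\times(0,T))$ for every $R$. Then $u$ is a solution with $u(0)=u_0$, and $u_n\to u$ in $C([0,T];L^2_{loc}(\RN))$.
\end{itemize}
\end{lemma}

\begin{pf}
For $(i)$, apply Lemma \ref{len} to $\pm u$, with $k=0$ and $\eta=\zeta_\pm$. Then use \eqref{rem} with $D=B_R$, and absorb $\sup_t\|\eta v\|_2$ by Young's inequality. For $(ii)$, apply $(i)$ to $u_n-u_{n'}$. It follows that $\zeta u_n$ converges in $C([0,T];L^2)\cap L^2((0,T);\cF)$ for every $\zeta\in C_c^\infty(\RN)$, so we can pass to the limit in Definition \ref{dpar}.
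\end{pf}

\subsection{Proof of Theorem \ref{tloc}}
We first work at unit scale.

\begin{proposition}\label{punit}
Assume $(H_0)$-$(i)$ and $(H_1)$. Suppose that, for all $x,y\in\RN$ and $\delta\in(0,1]$,
\begin{equation}\label{kk}
K(x,y)\le\Lambda_0\max\big\{|x-y|^{-N-2},|x-y|^{-N-2s}\big\},\qquad\int_{B_\delta(x)}|x-y|^2K(x,y)\,dy\le\omega(\delta),
\end{equation}
where $\sum_n\omega(2^{-n})<\infty$. Let $\rho\ge1$ in $B_2$ and $T\le\tau$. Let $u$ be a subsolution to \eqref{eq} in $B_2\times(0,T]$ with $u(0)\le0$ in $B_2$. Then
\[u(\cdot,t)\le C\,\cT\ \textrm{ in }B_1\ \textrm{ for all }t\in[0,T],\qquad\textrm{where }\ \cT:=\int_0^T\|u_+\|_\Ls\,dt\]
and $C$ depends only on $N,s,\Lambda_0,\omega,\tau$.
\end{proposition}

Until the end of its proof, the hypotheses of Proposition \ref{punit} are in force, and all constants depend only on $N,s,\Lambda_0,\omega,\tau$. By \eqref{kk}, for $v\ge0$, $x\in B_2$ and $\delta\in(0,1]$,
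\begin{equation}\label{far}
\int_{|y-x|\ge\delta}v(y)K(x,y)\,dy\le C\,\delta^{-N-2}\|v\|_\Ls .
\end{equation}
For $\frac54\le r\le\frac74$ and $0\le t\le T$ we introduce shrinking cut-off functions and balls,
\[\eta_r(x,t):=\Big(r-\frac t{4\tau}-|x|\Big)_+,\qquad D_r=D_r(t):=\{x:\eta_r(x,t)>0\},\]
so that $B_1\subset D_r\subset B_{7/4}$. Set
\[E(r,v):=\sup_{[0,T]}\int\eta_r^2v^2\,dx+\int_0^T\!\!\int\eta_r\,v^2\,dx\,dt .\]
Since $\eta_{r+h}\ge h$ in $D_r$,
\begin{equation}\label{inner}
\sup_{[0,T]}\int_{D_r}v^2\,dx\le\frac{E(r+h,v)}{h^2},\qquad\int_0^T\!\!\int_{D_r}v^2\,dx\,dt\le\frac{E(r+h,v)}h .
\end{equation}
The first power of $h$ in the second inequality is what leads to the sharp condition $(H_2)$.

\begin{lemma}\label{lstep}
Let $0<\delta\le h$ and $\frac54\le r<r+\delta+h\le\frac74$. Let $k\ge0$ be absolutely continuous and nondecreasing. Set $v:=(u-k)_+$ and $\mu(t):=\int_{D_{r+\delta}}v\,dx$. Let $\Theta$ be a measurable function such that, for almost every $t$,
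\[\int_{\RN\setminus D_{r+\delta}}v(y,t)K(x,y)\,dy\le\Theta(t)\qquad\textrm{for }x\in D_r .\]
Then, with $C_0:=1+2\tau$,
\begin{equation}\label{step}
E(r,v)\le C_0\,\frac{\omega(\delta)}h\,E(r+\delta+h,v)+C\int_0^T\mu\,\big[\delta^{-N-2}\mu+(\Theta-k')_+\big]\,dt .
\end{equation}
\end{lemma}

\begin{pf}
Let $\eta:=\eta_r$. This function is $1$-Lipschitz in $x$, it is at most $2$, and $2\eta\,\pa_t\eta=-\eta/(2\tau)$. Since $\rho\ge1$ in $B_2$ and $k'\ge0$, Lemma \ref{len} gives
\begin{equation}\label{en2}
\int(\eta v)^2(t)\,dx+\frac1{2\tau}\int_0^t\!\!\int\eta\,v^2\,dx\,dt'\le\int_0^t\Big[\cR_\eta(v,v)-2k'\int\eta^2v\,dx\Big]dt' .
\end{equation}
A pair $(x,y)$ contributes to $\cR_\eta(v,v)$ only if one of its points lies in $D_r$. We divide these pairs into three groups.
\begin{itemize}
\item Both points lie in $D_{r+\delta}$ and $|x-y|<\delta$. Here we use $|\eta(x)-\eta(y)|\le|x-y|$, the inequality $2v(x)v(y)\le v(x)^2+v(y)^2$, and the second bound in \eqref{kk}.
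\item Both points lie in $D_{r+\delta}$ and $|x-y|\ge\delta$. Here $K\le\Lambda_0\delta^{-N-2}$.
\item One point lies outside $D_{r+\delta}$. At that point $\eta$ vanishes.
\end{itemize}
Thus
\[\cR_\eta(v,v)\le\omega(\delta)\int_{D_{r+\delta}}v^2\,dx+4\Lambda_0\,\delta^{-N-2}\mu^2+2\,\Theta\int\eta^2v\,dx .\]
Insert this in \eqref{en2}, and use $\int\eta^2v\,dx\le4\mu$ together with the second inequality in \eqref{inner}.
\end{pf}

\begin{pf}[Proof of Proposition \ref{punit}]
Let
\[\theta:=2^{-2N-7},\qquad\delta_n:=2^{-n},\qquad h_n:=\delta_n+\frac{2C_0}\theta\,\omega(\delta_n).\]
Then $C_0\,\omega(\delta_n)/h_n\le\theta/2$. Since $\sum\omega(\delta_n)<\infty$, we can fix $n_0$ such that
\[\sum_{n\ge n_0}(\delta_n+h_n)\le\frac14 .\]

\noindent{\it Step 1: from $L^1$ to $L^2$.} Let $r_{n_0}:=\frac32$, $r_{n+1}:=r_n+\delta_n+h_n$ and $e_n:=E(r_n,u_+)$. We apply Lemma \ref{lstep} with $k=0$ and $(r,\delta,h)=(r_n,\delta_n,h_n)$. By \eqref{far}, the square bracket in \eqref{step} can be taken to be at most $C\delta_n^{-N-2}\|u_+\|_\Ls$. By \eqref{inner}, $\mu\le C\delta_n^{-1}e_{n+1}^{1/2}$. Hence
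\[e_n\le\frac\theta2\,e_{n+1}+C\,2^{(N+3)n}\,\cT\,e_{n+1}^{1/2}\le\theta\,e_{n+1}+C\,4^{(N+3)n}\,\cT^2 .\]
We have $e_n\le E(\frac74,u_+)<\infty$ and $4^{N+3}\theta=\frac12$. Iterating, we find
\begin{equation}\label{l1l2}
E\big(\tfrac32,u_+\big)\le C\,\cT^2 .
\end{equation}

\noindent{\it Step 2: from $L^2$ to $L^\infty$.} If $\cT=0$ there is nothing to prove. Otherwise, multiplying $u$ by a positive number, we may suppose that $\cT=\varepsilon$, where $\varepsilon\in(0,1)$ is a small constant to be chosen. This time the radii decrease:
\[r_{n_0}:=\tfrac32,\qquad r_n':=r_n-h_n,\qquad r_{n+1}:=r_n'-\delta_n .\]
Let $C_1$ be the factor multiplying $\|v\|_\Ls$ in \eqref{far} when $\delta=\delta_{n_0}$. For $n\ge n_0$ define
\[k_n(t):=1-2^{-n}+t+C_1\int_0^t\|u_+\|_\Ls\,dt',\qquad v_n:=(u-k_n)_+,\]
\[E_n:=E(r_n,v_n),\qquad\mu_n(t):=\int_{D_{r_n'}}v_{n+1}\,dx .\]
Where $v_{n+1}>0$ we have $v_n>2^{-n-1}$. So $v_{n+1}\le2^{n+1}v_n^2$, and \eqref{inner} gives
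\begin{equation}\label{mun}
\mu_n(t)\le2^{3n+1}E_n\qquad\textrm{for all }t\in[0,T].
\end{equation}
By \eqref{l1l2}, there is $C_2$ such that the inequality
\begin{equation}\label{claim}
E_n\le C_2\,\varepsilon^2\,\theta^n
\end{equation}
holds for $n=n_0$. We claim that, if $\varepsilon$ is small, it holds for all $n\ge n_0$.

Suppose that \eqref{claim} holds for the indices $n_0,\dots,n$, and let $x\in D_{r_{n+1}}$. The complement of $D_{r_n'}$ is the union of $\RN\setminus D_{r'_{n_0}}$ and of the shells $D_{r_i'}\setminus D_{r_{i+1}'}$, $n_0\le i<n$. In the first set $|x-y|\ge\delta_{n_0}$. In the $i$-th shell $|x-y|\ge\delta_{i+1}$, and $v_{n+1}\le v_{i+1}$. Therefore
\[\int_{\RN\setminus D_{r_n'}}v_{n+1}(y)K(x,y)\,dy\le C_1\|u_+\|_\Ls+\Lambda_0\sum_{i=n_0}^{n-1}2^{(N+2)(i+1)}\mu_i .\]
By \eqref{mun} and \eqref{claim}, the last term is at most $C\varepsilon^2\sum_i(2^{N+5}\theta)^i\le C\varepsilon^2$, with $C$ independent of $n$. For small $\varepsilon$ it is at most $1$, and then the whole right-hand side is at most $k'_{n+1}$.

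We can thus apply Lemma \ref{lstep} with $k=k_{n+1}$, $\Theta=k_{n+1}'$ and $(r,\delta,h)=(r_{n+1},\delta_n,h_n)$. Using \eqref{mun}, \eqref{claim} and $2^{N+8}\theta\le1$, we get
\[E_{n+1}\le\frac\theta2\,E_n+C\,2^{(N+8)n}E_n^2\le\Big(\frac\theta2+C\varepsilon^2\Big)E_n\le\theta\,E_n,\]
provided that $\varepsilon$ is small, independently of $n$. This proves the claim.

By \eqref{mun} and \eqref{claim}, $\mu_n(t)\to0$ for every $t$. Since $B_1\subset D_{r_n'}$, we conclude that
\[u(\cdot,t)\le1+\tau+C_1=\varepsilon^{-1}(1+\tau+C_1)\,\cT\qquad\textrm{in }B_1 .\]
\end{pf}

\begin{pf}[Proof of Theorem \ref{tloc}]
It is enough to consider $t=T$. The function $\tilde u(x,t):=u(x_0+Rx,mR^{2s}t)$ is a subsolution in $B_2\times(0,\tilde T]$, with $\tilde T=T/(mR^{2s})\le\tau$, for the density and the kernel
\[\tilde\rho(x)=\frac{\rho(x_0+Rx)}m,\qquad\tilde K(x,y)=R^{N+2s}K(x_0+Rx,x_0+Ry).\]
For $\tilde u$, the conclusion of Proposition \ref{punit} is \eqref{loc}. It remains to check \eqref{kk} for $\tilde K$, uniformly in $R\ge R_0$.

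Let $M(r):=\int_{B_r}|z|^2J(|z|)\,dz$. As $J$ is nonincreasing, $r^{N+2}J(r)\le CM(1)$ for $r\le1$. So $J(r)\le C\max\{r^{-N-2},r^{-N-2s}\}$ for all $r>0$, and the first bound in \eqref{kk} holds with $\Lambda_0=CR_0^{-2}$.

The integral in \eqref{kk} is at most $R^{2s-2}M(R\delta)$. If $R\le\delta^{-1/2}$, this is at most $R_0^{-2}M(\sqrt\delta)$. If $R>\delta^{-1/2}$, it is at most $CR^{2s-2}[1+(R\delta)^{2-2s}]\le C\delta^{1-s}$. So we can take
\[\omega(\delta)=R_0^{-2}M(\sqrt\delta)+C\delta^{1-s}.\]
By Fubini's theorem, $(H_2)$ means that $\int_0^1M(r)\,dr/r<\infty$. Since $M$ is monotone, it follows that $\sum\omega(2^{-n})<\infty$.

Finally, condition \eqref{model} is invariant under this scaling, which gives the last assertion.
\end{pf}

\subsection{Proof of Theorem \ref{thk} and of Corollary \ref{cequiv}}
\begin{pf}[Proof of Theorem \ref{thk}]
Let $x_0\ne y_0$ and $R:=|x_0-y_0|/4$. If $f\in L^2(\RN)$ is nonnegative and vanishes outside $B_R(y_0)$, then $P_tf$ is a solution whose initial datum vanishes in $B_{2R}(x_0)$. Since $\|P_tf\|_1\le\|f\|_1$, Theorem \ref{tloc} gives
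\begin{equation}\label{l1linf}
0\le P_tf\le C\,t\,R^{-N-2s}\|f\|_1\qquad\textrm{in }B_R(x_0),
\end{equation}
with $C=C(N,s,J,\tau,R_0)$, whenever $R\ge R_0/6$ and $t\le36\,\tau R^{2s}$.

A bounded operator from $L^1(B_R(y_0))$ to $L^\infty(B_R(x_0))$ has an integral kernel, bounded by its norm. As $\tau$ and $R_0$ are arbitrary, $P_t$ has a kernel on every product $B_R(x_0)\times B_R(y_0)$ of this kind. These kernels agree almost everywhere on overlaps, and countably many products cover $\{x\ne y\}$. This defines $p_t$.

On each product $2R\le|x-y|\le6R$. So \eqref{l1linf} applies to every product that meets the region in \eqref{hk}, and \eqref{hk} follows. In the model case the constant does not depend on $R_0$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cequiv}]
One implication is contained in Theorem \ref{thk}. For the other, let $f,g\in C_c^\infty(\RN)$ be nonnegative with disjoint supports. Then
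\[\iint K(x,y)g(x)f(y)\,dx\,dy=-\cE(f,g)=\lim_{t\to0}\frac1t\int g\,P_tf\,dx\le C\iint\frac{g(x)f(y)}{|x-y|^{N+2s}}\,dx\,dy .\]
Hence $K(x,y)\le C|x-y|^{-N-2s}$ at every Lebesgue point of $K$ off the diagonal.
\end{pf}

\subsection{Proof of Theorem \ref{tuniq} and of Corollary \ref{cwell}}
\begin{pf}[Proof of Theorem \ref{tuniq}]
Choose $\gamma$ as follows:
\begin{equation}\label{gamma}
\gamma=N+2s\ \textrm{ in case }(i),\qquad N+\frac{(\beta-N)_+}p<\gamma<N+2s\ \textrm{ in case }(ii).
\end{equation}
Then $Y(t):=\int|u(x,t)|\psi_\gamma(x)\,dx$ belongs to $L^1(0,T)$. This follows from Definition \ref{dpar} in case $(i)$, and from H\"older's inequality in case $(ii)$.

For $R=2^j$, $j\ge0$, we have $\rho\ge m:=\kappa R^{-\alpha}/9$ in $B_{2R}$. Since $\alpha\le2s$, we also have $T\le\tau mR^{2s}$ with $\tau:=9T/\kappa$. Theorem \ref{tloc}, applied to $\pm u$ in all these balls, yields
\begin{equation}\label{pointw}
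|u(x,t)|\le C(1+|x|)^\alpha\int_0^t\!\!\int_{\RN}\frac{|u(y,t')|}{(1+|x|+|y|)^{N+2s}}\,dy\,dt' .
\end{equation}
Moreover,
\begin{equation}\label{conv}
\int_{\RN}\frac{(1+|x|)^{\alpha-\gamma}}{(1+|x|+|y|)^{N+2s}}\,dx\le C\,\psi_\gamma(y).
\end{equation}
Indeed, in case $(i)$ the numerator is integrable. In case $(ii)$ it is at most $|x|^{2s-\gamma}$, where $-N<2s-\gamma<2s$, up to a constant factor and to the additional term $\one_{B_1}(x)$; the change of variables $x=(1+|y|)x'$ then gives \eqref{conv}.

From \eqref{pointw} and \eqref{conv} we get $Y(t)\le C\int_0^tY\,dt'$. By Gronwall's lemma, $Y\equiv0$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cwell}]
Uniqueness follows from Theorem \ref{tuniq}. Write $\psi:=\psi_{N+2s}$, and recall that $\psi*\psi\le C\psi$. Let $f\in L^2(\RN)$ vanish outside a cube of diameter $1$ and centre $y_0$, and let $t\le T$. By Theorem \ref{thk}, $|P_tf|\le C\|f\|_1\,\psi(\cdot-y_0)$ outside $B_2(y_0)$. Inside this ball we use $\|P_tf\|_1\le\|f\|_1$. Thus
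\[\|P_tf\|_\Ls\le C\,\psi(y_0)\|f\|_1\le C\|f\|_\Ls .\]
Summing over cubes, we get $\|P_tf\|_\Ls\le C\|f\|_\Ls$ for all compactly supported $f\in L^2(\RN)$.

Therefore $u_n(t):=P_t(u_0\one_{B_n})$ converges in $\Ls$, uniformly for $t\in[0,T]$. By Theorem \ref{tloc}, $u_n-u_{n'}\to0$ uniformly in $B_R\times(0,T)$ as $n,n'\to\infty$, for every $R$. By Lemma \ref{lstab}-$(ii)$, the limit is a solution with datum $u_0$.
\end{pf}

\section{Elliptic equations: proofs}\label{pe}
We shall need Kato's inequality in the following form.

\begin{lemma}\label{lkato}
If $u$ solves \eqref{ell}, then $\cE(u_+,\varphi)+\int\rho\,c\,u_+\varphi\,dx\le0$ for all nonnegative $\varphi\in\cF_c(\RN)$.
\end{lemma}

\begin{pf}
By truncation and dominated convergence we may suppose that $\varphi$ is bounded. Let $G_\varepsilon(0)=0$ and $G_\varepsilon'(\xi)=\min\{\xi_+/\varepsilon,1\}$, and test the equation with $\varphi\,G_\varepsilon'(u)\in\cF_c(\RN)$. By convexity,
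\[(u_1-u_2)\big(\varphi_1G_\varepsilon'(u_1)-\varphi_2G_\varepsilon'(u_2)\big)\ge\big(G_\varepsilon(u_1)-G_\varepsilon(u_2)\big)(\varphi_1-\varphi_2).\]
So $\cE(G_\varepsilon(u),\varphi)+\int\rho\,c\,u\,G_\varepsilon'(u)\varphi\,dx\le0$. Let $\varepsilon\to0$ and use dominated convergence.
\end{pf}

\begin{pf}[Proof of Theorem \ref{tell}]
It suffices to show that $w:=u_+$ vanishes. Let $\gamma$ be as in \eqref{gamma}, and set $m_j:=\int_{B_{2^j}}w\,dx$. Then $\sum_{j\ge0}2^{-j\gamma}m_j\le C\int w\,\psi_\gamma\,dx<\infty$.

Let $R=2^j$ and $\lambda:=c_0\kappa R^{-\alpha}/9$, so that $\rho\,c\ge\lambda$ in $B_{2R}$. We consider indices $j\ge j_0$. In case $(i)$ we take $j_0$ large. In case $(ii)$ we take $j_0=0$ and require $c_0\kappa\ge9$. In both cases $\lambda R^{2s}\ge1$.

By Lemma \ref{lkato}, the function
\[U(t):=e^{\lambda t}w-P_t(w\one_{B_{2R}})\]
is a subsolution to $\pa_tU+LU=0$ in $B_{2R}\times(0,T]$ for every $T$. Moreover $U(0)=0$ in $B_{2R}$, and $U_+\le e^{\lambda t}w$. Let $a:=2^{N+3}$ and $T:=\lambda^{-1}\log a$. Theorem \ref{tloc}, with $m=1$ and $\tau=\log a$, gives
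\[a\,w\le P_T(w\one_{B_{2R}})+\frac C\lambda\int_{\RN}\frac{w(y)}{(R+|y|)^{N+2s}}\,dy\qquad\textrm{in }B_R,\]
where $C=C(N,s,J)$. Integrating over $B_R$,
\[a\,m_j\le m_{j+1}+\frac C{c_0\kappa}\,2^{j(N+\alpha)}\sum_{i\ge j}2^{-i(N+2s)}m_i .\]
We multiply by $2^{-j\gamma}$ and sum over $j\ge j_0$. Since $2^\gamma\le a/2$, the finite quantity $Z:=\sum_{j\ge j_0}2^{-j\gamma}m_j$ satisfies
\[Z\le\frac C{c_0\kappa}\sum_{i\ge j_0}2^{-i(N+2s)}m_i\sum_{j=j_0}^i2^{j(N+\alpha-\gamma)} .\]
The inner sum is at most $C2^{-j_0(2s-\alpha)}$ in case $(i)$, and at most $C2^{i(N+2s-\gamma)}$ in case $(ii)$. In both cases
\[Z\le\frac C{c_0\kappa}\,2^{-j_0(2s-\alpha)}\,Z .\]
Hence $Z=0$, provided that $j_0$ is large in case $(i)$, or that $c_0\kappa$ is large in case $(ii)$. So $w\equiv0$.
\end{pf}

\section{Sharpness: proofs}\label{ps}
If $(H_2)$ holds, statements $(a)$--$(d)$ of Theorem \ref{tsharp} have already been proved. From now on $N\ge2$, $\rho\equiv1$, and $J$ satisfies $(H_1)$-$(i)$ but not $(H_2)$. We shall construct an infinitely long thin set $\Sigma$, a unit flow $F$ along it, and a potential $w\in L^1$. The kernel will then be defined by Ohm's law. We write $x_1$ for the first coordinate of $x$, and $\langle\varphi\rangle_A$ for the mean value of $\varphi$ over $A$.

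\subsection{Construction of the kernel}
For integers $j,k\ge0$ let
\[\delta_j:=2^{-j},\qquad a_k:=\delta_k^{N+2}J(12\sqrt N\,\delta_k),\qquad b_j:=\sum_{k\ge j+2}a_k,\qquad\lambda_j:=\frac{b_j}{1+b_0+\dots+b_j}.\]
As $J$ is monotone, our hypotheses give $\sum a_k<\infty$ and $\sum ka_k=\infty$. So $b_j$ is finite and positive, and $\sum b_j=\infty$. Both $b_j$ and $\lambda_j$ are nonincreasing, and $\lambda_j\le b_j$. By the Abel--Dini theorem,
\begin{equation}\label{dini}
\sum_j\lambda_j=\infty,\qquad\sum_j\frac{\lambda_j^2}{b_j}<\infty .
\end{equation}

The set $I:=\{j:b_j\ge\delta_j\}$ is infinite. Let $j_*$ be its least element, and let $j^+$ denote the successor of $j$ in $I$. Set
\[I_1:=\{j\in I:j^+=j+1\},\qquad I_2:=I\setminus I_1 .\]
For $j\in I_1$, let $\ell_j$ be the least integer multiple of $\delta_j$ with $\ell_j\ge\lambda_j+2\delta_j$. For $j\in I_2$, let $\ell_j:=2\delta_j$. Define $X_{j_*}:=0$ and $X_{j^+}:=X_j+\ell_j$.

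If $j\notin I_1$, then $j\notin I$ or $j+1\notin I$, so $\lambda_{j+1}\le b_{j+1}<\delta_j$. Hence $\sum_{j\in I_1}\ell_j\ge\sum_{j\in I_1}\lambda_{j+1}=\infty$ by \eqref{dini}, that is, $X_j\to\infty$. For $j\in I$ let
\[A_j:=[X_j,X_j+\delta_j)\times[0,\delta_j)^{N-1},\qquad
\Sigma:=\bigcup_{j\in I_1}\Big([X_j,X_{j+1})\times[0,\delta_j)^{N-1}\Big)\cup\bigcup_{j\in I_2}A_j .\]
The set $\Sigma$ contains every cube $A_j$. Since $N\ge2$,
\begin{equation}\label{vol}
|\Sigma\cap\{x_1\ge X_j\}|\le\sum_{i\ge j}(\lambda_i+3\delta_i)\,\delta_i^{N-1}\le2(\lambda_j+3\delta_j)\,\delta_j^{N-1}\qquad(j\in I).
\end{equation}

Next we define, for $\xi\in\R$,
\[W_j(\xi):=\begin{cases}
b_j^{-1}\delta_j^{1-N}\min\{(\xi-X_j)_+,\ \ell_j+\delta_j\}&\textrm{if }j\in I_1,\\[1mm]
\delta_{j^+}^{-N}\min\{(\xi-X_j-\delta_j)_+,\ \delta_j\}&\textrm{if }j\in I_2,
\end{cases}\]
and
\[W:=1+\sum_{j\in I}W_j,\qquad w(x):=W(x_1)\one_\Sigma(x).\]
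The sum is locally finite, so $W$ is nondecreasing and locally Lipschitz.

\begin{lemma}\label{lw}
We have $w\in L^1(\RN)$.
\end{lemma}

\begin{pf}
By \eqref{vol}, $|\Sigma|<\infty$. If $j\in I_1$, then \eqref{vol} and $b_j\ge\delta_j$ give
\[\int_\Sigma W_j(x_1)\,dx\le\frac{2(\lambda_j+4\delta_j)^2}{b_j}\le\frac{4\lambda_j^2}{b_j}+64\,\delta_j .\]
If $j\in I_2$, then $j^+-1\notin I$, so $\lambda_{j^+}\le b_{j^+-1}<2\delta_{j^+}$. Also, $W_j(x_1)=0$ in $\Sigma\cap\{x_1<X_{j^+}\}$. So \eqref{vol}, with $j^+$ in place of $j$, gives $\int_\Sigma W_j(x_1)\,dx\le10\,\delta_j$. We conclude by \eqref{dini}.
\end{pf}

\begin{lemma}\label{lflow}
There is a measurable function $F(x,y)\ge0$ with the following properties.
\begin{itemize}
\item[(i)] If $F(x,y)>0$, then $x,y\in\Sigma$, $x_1<y_1$, $|x-y|\le3\sqrt N$, and
\[F(x,y)\le2^N\,[W(y_1)-W(x_1)]\,J(|x-y|).\]
\item[(ii)] Let $\varphi\in L^1_{loc}(\RN)$ vanish for large $x_1$. Then
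\begin{equation}\label{flow}
\iint F(x,y)\,[\varphi(x)-\varphi(y)]\,dx\,dy=\langle\varphi\rangle_{A_{j_*}},
\end{equation}
provided that the integrand is either integrable or nonnegative.
\end{itemize}
\end{lemma}

\begin{pf}
We take $F:=\sum_{j\in I}F_j$, where $F_j\ge0$ will satisfy $(i)$ with $W_j$ in place of $W$, and
\begin{equation}\label{flowj}
\iint F_j(x,y)\,[\varphi(x)-\varphi(y)]\,dx\,dy=\langle\varphi\rangle_{A_j}-\langle\varphi\rangle_{A_{j^+}}
\end{equation}
for $\varphi$ as in $(ii)$. Summation over $j$ then gives the lemma.

\smallskip

Let $j\in I_2$. Set $F_j(x,y):=\delta_j^{-N}\delta_{j^+}^{-N}\one_{A_j}(x)\one_{A_{j^+}}(y)$, so that \eqref{flowj} is clear. Since $j\in I$ and $j+1\notin I$, we have $a_{j+2}=b_j-b_{j+1}>\delta_j/2$. Therefore $J(3\sqrt N\delta_j)\ge\delta_j^{-N-1}$. On $A_j\times A_{j^+}$ we have $|x-y|\le3\sqrt N\delta_j$ and $W_j(y_1)-W_j(x_1)=\delta_j\delta_{j^+}^{-N}$. This gives $(i)$.

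\smallskip

Let $j\in I_1$. Here we must use jumps of all sizes below $\delta_j$ at once. Fix $k\ge j+2$, and put
\[r:=\delta_k,\qquad n:=\delta_j/r,\qquad n':=\ell_j/r .\]
Then $n$ is a multiple of $4$, and $n'\ge2n$ is a multiple of $n$. For $(l,p)\in\mathbb Z\times\mathbb Z^{N-1}$ consider the small cube
\[Q(l,p):=(X_j,0)+r\big((l,p)+[0,1)^N\big).\]
Let $\vartheta_l:=1$ for $l\le n$, let $\vartheta_l:=1-\frac{l-n}{2n}$ for $n\le l\le2n$, and let $\vartheta_l:=\frac12$ for $l\ge2n$. With each $(i,p)\in\{0,\dots,n-1\}^N$ we associate the chain of cubes
\[Q\big(l,\lfloor\vartheta_l\,p\rfloor\big),\qquad l=i,\ i+2,\ i+4,\ \dots,\ n'+i' .\]
Here $i'$ is the remainder of $i$ modulo $n/2$, so that $n'+i'$ has the parity of $i$. Integer parts are taken componentwise. These $n^N$ chains lie in $\Sigma\cap\{X_j\le x_1<X_{j+1}+\delta_{j+1}\}$, and they have the following properties.
\begin{itemize}
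\item The first cubes $Q(i,p)$ cover $A_j$ exactly once. The last cubes $Q(n'+i',\lfloor p/2\rfloor)$ cover $A_{j+1}$ exactly $2^N$ times.
\item Each small cube belongs to at most $2^{N-1}n$ chains, because $\vartheta_l\ge\frac12$.
\item Each component of $\lfloor\vartheta_lp\rfloor$ changes by at most $1$ in one step. So, if $Q'$ follows $Q$ in a chain, $x\in Q$ and $y\in Q'$, then $r<y_1-x_1<3r$ and $|x-y|\le3\sqrt N\,r$.
\end{itemize}
Define
\[F_{j,k}(x,y):=n^{-N}r^{-2N}\sum\one_Q(x)\one_{Q'}(y),\qquad F_j:=\sum_{k\ge j+2}\frac{a_k}{b_j}\,F_{j,k},\]
where the first sum runs over all chains and over all pairs $(Q,Q')$ of consecutive cubes in each chain. By the first property and telescoping, every $F_{j,k}$ satisfies \eqref{flowj}. Hence so does their convex combination $F_j$.

By the second property, $F_{j,k}\le2^{N-1}\delta_j^{1-N}r^{-N-1}$. By the third, where $F_{j,k}>0$ we have $a_k\le r^{N+2}J(|x-y|)$ and $\delta_k<y_1-x_1$. So, where $F_j>0$,
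\[F_j(x,y)\le\frac{2^{N-1}\delta_j^{1-N}}{b_j}\,J(|x-y|)\sum_{k:\ \delta_k<y_1-x_1}\delta_k
\ \le\ \frac{2^N\delta_j^{1-N}}{b_j}\,(y_1-x_1)\,J(|x-y|).\]
The last expression equals $2^N[W_j(y_1)-W_j(x_1)]J(|x-y|)$, as required.
\end{pf}

We now set
\begin{equation}\label{ohm}
K(x,y)=K(y,x):=\frac{2^{-N}F(x,y)}{W(y_1)-W(x_1)}\qquad\textrm{if }F(x,y)>0,
\end{equation}
and $K:=0$ at all remaining pairs. By Lemma \ref{lflow}-$(i)$, this kernel satisfies $(H_1)$-$(ii)$. It vanishes for $|x-y|>3\sqrt N$ and outside $\Sigma\times\Sigma$.

For either choice of $\cF$, we have $\phi\one_\Sigma\in\cF$ whenever $\phi$ is bounded and Lipschitz. Indeed, since $|\Sigma|<\infty$ and $|\pa\Sigma|=0$, the compactly supported Lipschitz functions
\[\phi(x)\,\min\{1,(n-|x|)_+\}\,\big(1-n\operatorname{dist}(x,\Sigma)\big)_+\]
converge to $\phi\one_\Sigma$ in the norm of $\cF$, by dominated convergence. Together with Lemma \ref{lw}, this shows that $w\in\cF_{loc}(\RN)$. By \eqref{ohm} and \eqref{flow},
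\begin{equation}\label{harm}
\cE(w,\varphi)=-\int f\varphi\,dx\quad\textrm{for all }\varphi\in\cF_c(\RN),\qquad\textrm{where }\ f:=\frac{2^{-N}}{|A_{j_*}|}\,\one_{A_{j_*}} .
\end{equation}

\subsection{Proof of Theorem \ref{tsharp}}
\begin{pf}[Proof of Theorem \ref{tsharp}]
We show that the kernel \eqref{ohm} violates $(a)$--$(d)$. Recall that the results of Subsection \ref{prel} do not use $(H_2)$.

\smallskip

\noindent{\it Failure of $(a)$.} By \eqref{harm}, the function $V(t):=w+\int_0^tP_{t'}f\,dt'$ is a solution to \eqref{eq} in $S_T$ for every $T$. It satisfies $0\le V(t)\le w+t\|f\|_\infty$ and $\|V(t)\|_1\le\|w\|_1+t$. The functions
\[u_n(t):=V(t)-P_t(w\one_{B_n})\]
are solutions as well, with $u_n(0)\ge0$ in $\RN$ and $u_n(0)=0$ in $B_n$.

We claim that $u_n\ge0$. The function $v:=(-u_n)_+$ satisfies $v(t)\le P_t(w\one_{B_n})$. Lemma \ref{len}, applied to $-u_n$ with $k=0$ and $\eta=(1-|x|/R)_+$, gives
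\[\int\eta^2v^2(t)\,dx\le t\,\|w\one_{B_n}\|_2^2\int_{\RN}\min\Big\{1,\frac{|z|^2}{R^2}\Big\}J(|z|)\,dz .\]
The right-hand side tends to $0$ as $R\to\infty$, and the claim follows.

So $0\le u_n\le V$, and $u_n$ decreases to
\begin{equation}\label{udef}
u(t):=w-P_tw+\int_0^tP_{t'}f\,dt' .
\end{equation}
By dominated convergence and Lemma \ref{lstab}-$(ii)$, $u$ is a nonnegative solution to problem \eqref{cp}, and $u\in L^1(S_T)$. It is nontrivial, because $\|P_tw\|_1\le\|w\|_1$ implies
\[\int u(t)\,dx\ge\int_0^t\|P_{t'}f\|_1\,dt'>0\qquad\textrm{for all }t>0 .\]

\noindent{\it Failure of $(b)$.} Let $z:=\int_0^\infty e^{-t}u(t)\,dt$. This function is nonnegative, integrable and nontrivial. Let $\zeta\in C_c^\infty(\RN)$. By Lemma \ref{lstab}-$(i)$ and $0\le u\le V$, the norm of $\zeta u$ in $L^2((0,T);\cF)$ grows at most polynomially in $T$. Hence $z\in\cF_{loc}(\RN)$. For $\varphi\in\cF_c(\RN)$, we integrate the identity
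\[\int u(t)\varphi\,dx+\int_0^t\cE(u(t'),\varphi)\,dt'=0\]
against $e^{-t}dt$. This gives $\int z\varphi\,dx+\cE(z,\varphi)=0$, that is, $Lz+z=0$.

\smallskip

\noindent{\it Failure of $(c)$.} If \eqref{loc} held for $u$, with $R=m=T=1$ and all $x_0$, we would have $u(t)\le C\int_0^t\psi_{N+2s}*u(t')\,dt'$ for $t\le1$. Then $\|u(t)\|_1\le C\int_0^t\|u(t')\|_1\,dt'$, and $u\equiv0$ in $S_1$. This is a contradiction.

\smallskip

\noindent{\it Failure of $(d)$.} Let $\varphi$ be the indicator function of a ball such that $\int u(1)\varphi\,dx>0$, and let $g:=\int_0^1P_t\varphi\,dt$. If $(d)$ held, $g$ would tend to $0$ at infinity.

For $X\ge1$ let $w_X(x):=W(\min\{x_1,X\})\one_\Sigma(x)$, which belongs to $\cF$, and let $g_X:=g\,\one_{\{x_1<X\}}$. Where $F(x,y)>0$, set
\[q(x,y):=\frac{w_X(y)-w_X(x)}{w(y)-w(x)}\in[0,1].\]
The function $g$ lies in the domain of the generator, and $Lg=\varphi-P_1\varphi$. Therefore
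\begin{equation}\label{wx}
\int w_X(\varphi-P_1\varphi)\,dx=\cE(w_X,g)=2^{-N}\iint F\,q\,[g(y)-g(x)]\,dx\,dy .
\end{equation}
We have $q=1$ if $y_1<X$, and $q=0$ if $x_1\ge X$. So, where $F>0$,
\[q\,[g(y)-g(x)]=g_X(y)-g_X(x)+\big[q\,g(y)+(1-q)\,g(x)\big]\one_{\{x_1<X\le y_1\}} .\]
By \eqref{flow}, applied to $\one_{\{x_1<X\}}$, the integral of $F$ over $\{x_1<X\le y_1\}$ equals $1$. In particular $F\,[g_X(y)-g_X(x)]$ is integrable, and \eqref{flow} applies to $g_X$ too. Thus \eqref{wx} yields
\[\int w_X(\varphi-P_1\varphi)\,dx+\int fg\,dx\le\|g\|_{L^\infty(\{x_1\ge X-3\sqrt N\})} .\]
Let $X\to\infty$. The right-hand side tends to $0$. By Lemma \ref{lw}, \eqref{udef} and the symmetry of $P_t$, the left-hand side tends to $\int u(1)\varphi\,dx>0$. This contradiction ends the proof.
\end{pf}

\end{document}
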